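# Multi-soft behavior of the dilaton through second order in the soft momenta

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conformal Ward identities are solved in a slowly varying dilaton background, and the solution is used to find the behavior of tree amplitudes when any number $m$ of dilatons become soft at the same rate. The hard particles are scalars, and the action may contain arbitrary higher-derivative interactions. The result is a closed formula that includes all pole terms. For massless hard particles it holds through second order in the soft momenta, one order beyond the known double-soft theorem. For massive ones it gives the four leading orders. For every $m$, its only inputs are the amplitudes with zero and one soft dilaton, one low-energy constant per hard particle, and the four-derivative dilaton coupling. The formula settles at tree level the conjectured equality of simultaneous and consecutive soft limits. We also give a sharp bound on the information about the hard process needed at each higher order. The formula is checked for all $m$ on the four-derivative dilaton amplitudes, and for $m=2$ on the Dirac–Born–Infeld action on AdS$_5\times S^5$.

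## 1 Introduction

Spontaneously broken dilatations and special conformal transformations share a single Nambu–Goldstone boson, the dilaton. The two kinds of generators control two consecutive orders in the expansion of an amplitude in the momentum of one soft dilaton [2–5]. New effects appear when several dilatons are soft. They can scatter jointly on a hard particle, and they can interact with each other before reaching the hard process. Both effects produce poles, and it is not obvious how much of the amplitude the symmetry still fixes.

Di Vecchia, Marotta and Mojaza [1] derived the double-soft theorem through linear order, setting the pole terms aside. It was found independently by Guerrieri, Huang, Li and Wen [6]. Ref. [1] conjectured that the simultaneous soft limit of any number of dilatons equals a sequence of single-soft limits. It also met an obstruction at second order, and suggested that a relation among the $(n+2)$-, $(n+1)$- and $n$-point amplitudes might exist there. An example in Ref. [6] indicates that the $n$-point amplitude alone does not suffice.

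The closest later work is that of Li, Lin and Zhang [7], on theories of a single massless scalar. They showed that the iterated and simultaneous expansions differ. They obtained the simultaneous double-soft theorem by including the four-point vertex, and described a recursive extension to more soft particles that takes higher vertices as input. The review [8] lists the second-order term as undetermined and the multi-soft statement as a conjecture. The geometric approach reproduces the single-soft dilaton theorem [9] and gives multi-soft theorems for scalars without a potential [9,10].

Our main result is Eq. (5.2). It gives the amplitude $T_{n+m}$, with $n$ hard scalars and $m$ dilatons of momenta $O(\tau)$, in closed form for every $m$. The error is $O(\tau^3)$ if the hard particles are massless. Otherwise the amplitude starts at order $\tau^{-m}$ and the error is $O(\tau^{4-m})$. No new input is needed as $m$ grows. For $m=2$ this is the relation suggested in Ref. [1]. At linear order it proves the conjecture of Ref. [1] for the regular part of the amplitude, and shows exactly when the conjecture extends to the full massless amplitude.

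Our method follows Sen and collaborators [11], who derive soft graviton theorems from an effective action in a soft background. Similar background arguments are used for cosmological correlators [12].

Section 2 states the assumptions. In Section 3 we solve the Ward identities, and in Section 4 we compute the soft background and the wave functions of the hard particles. Section 5 assembles the theorem, and Section 6 treats higher orders. Section 7 contains two checks, the longer of which is completed in the Appendix.

All results concern tree amplitudes of the effective action. Loops of heavy fields may be included in its vertices. Loops of massless fields, which produce logarithms of the soft momenta, are not treated.

## 2 Prelude

We work in $D>2$ dimensions with mostly plus signature and incoming momenta, and set $d=(D-2)/2$. A term in the Lagrangian enters an amplitude with a plus sign, and a canonical propagator is $1/(p^2+M^2)$.

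The fields are the compensator $v^d+\xi$, where $\xi$ is the dilaton, and any number of real scalars $\chi^A$. After multiplication by powers of the compensator, all have scaling dimension $d$. Any such field transforms under dilatations and special conformal transformations as

$$
\delta_D\psi=(x\cdot\partial+d)\psi,\qquad
\delta_\kappa\psi=\big[\kappa\cdot x\,(x\cdot\partial+d)-\tfrac12x^2\,\kappa\cdot\partial\big]\psi . \tag{2.1}
$$

With the decay constant $f=d\,v^d$, define $\Omega=e^\sigma$ by $\Omega^d=1+d\,\xi/f$. Then

$$
\delta_D\sigma=x\cdot\partial\sigma+1,\qquad
\delta_\kappa\sigma=\big[\kappa\cdot x\;x\cdot\partial-\tfrac12x^2\,\kappa\cdot\partial\big]\sigma+\kappa\cdot x . \tag{2.2}
$$

The hard particles have momenta $k_i$ and masses $M_i$, $i=1,\dots,n$. Some or all of them may be dilatons. The soft dilatons have null momenta $q_a\propto\tau$, $a=1,\dots,m$. For a subset $S$ of them we write $s=|S|$ and $Q_S=\sum_{a\in S}q_a$, and we denote the total soft momentum by $Q$. Momentum conservation is always used to eliminate $k_n$.

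We make three assumptions.

1. The action is invariant under the Poincaré group and under Eq. (2.1), and $\xi=\chi^A=0$ is a solution. The quadratic action is diagonal, with one pole of unit residue for each field. The vertices are analytic in the momenta in the region considered, and are otherwise arbitrary.
2. A dilaton background does not source any other massless field, and does not convert a hard particle into a different particle of the same mass.
3. The kinematics is generic, with $n\ge4$. In particular, no internal line of an $n$-point tree is on shell at $\tau=0$. The product $k_i\cdot Q_S$ is of exact order $\tau$, and $Q_S^2$ is of exact order $\tau^2$ for $s\ge2$.

The second assumption is automatic if all masses are distinct. For the six massless scalars on the $\mathcal N=4$ Coulomb branch it follows from the unbroken $SO(5)$.

We will often use the falling product

$$
[z]_s=z(z-d)\cdots\big(z-(s-1)d\big),\qquad [z]_0=1 . \tag{2.3}
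$$

Terms with a negative subscript are understood to be absent.

## 3 Ward identities in a dilaton background

### 3.1 Cutting the tree diagrams

Introduce commuting parameters with $\epsilon_a^2=0$, and let

$$
u(x)=\sum_a\epsilon_a\,e^{iq_a\cdot x}. \tag{3.1}
$$

We write $X_S$ for the coefficient of $e^{iQ_S\cdot x}\prod_{a\in S}\epsilon_a$ in a quantity $X(x)$.

In a tree diagram, consider the smallest subtree joining the hard particles. Everything attached to it has only soft external lines. These attachments sum to the classical solution $\xi=fu+O(\epsilon^2)$ [13]. Massive propagators are analytic at zero momentum, so the massive fields in this solution can be expressed as derivative expansions in $\sigma$. By assumption 2, what remains is one equation $\mathcal E[\sigma]=0$ for the dilaton.

Now follow hard line $i$ inward to the first branching of the subtree. Cut it just after the last propagator of its own species, or at the external line if there is no such propagator. The outer parts sum to a wave function

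$$
\psi_i=e^{ik_i\cdot x}\big(1+O(\epsilon)\big),\qquad H_i[\sigma]\,\psi_i=0 . \tag{3.2}
$$

Here $H_i$ is the symmetric wave operator of that species in the background, with the other species integrated out. The inner parts sum to a functional $\mathcal C$, linear in each $\psi_i$, which we call the core. Thus

$$
f^m\,T_{n+m}=\text{coefficient of }\epsilon_1\cdots\epsilon_m\text{ in }\ \mathcal C[\sigma;\psi_1,\dots,\psi_n], \tag{3.3}
$$

with the momentum delta function removed.

By assumptions 2 and 3, no propagator inside $\mathcal E$, $H_i$ or $\mathcal C$ goes on shell as $\tau\to0$. These objects are therefore analytic in the momenta carried by $\sigma$. They are also conformally covariant. Indeed, Eq. (2.1) is linear and diagonal in the species, so the functional derivatives of the action are covariant, and so are their products and inverses.

### 3.2 General solution of the Ward identities

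The objects $\mathcal E$, $H_i$ and $\mathcal C$ are kernels with $r=1$, $2$ and $n$ legs. By a kernel we mean a Poincaré-invariant functional $\int d^Dx\,\psi_r(x)\,O(x)$, where $O$ is linear in each of $\psi_1,\dots,\psi_{r-1}$ and is a power series in $\sigma$. Its coefficients must be analytic when the momenta of $\sigma$ are near zero and those of the legs are near their given values.

The symbol $F(\sigma;p)$ of a kernel is $O(0)$ evaluated on $\psi_i=e^{ip_i\cdot x}$. It is a series in $\sigma$ and in the derivatives $\sigma_\mu,\sigma_{\mu\nu},\dots$ at the origin. The *order* of a term is the total number of derivatives acting on $\sigma$.

Covariance means that $O$ transforms as a primary field of dimension $D-d$. Applying Eq. (2.1) to the plane waves, we obtain at the origin

$$
\delta_DF=\mathcal D F,\qquad \delta_\kappa F=-i\,\kappa\cdot K\,F . \tag{3.4}
$$

The variations on the left act on $\sigma$ only, and

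$$
\mathcal D=D-rd-\sum_{i<r}p_i\cdot\partial_i,\qquad
K_\mu=\sum_{i<r}\Big[\tfrac12p_{i\mu}\partial_i^2-(p_i\cdot\partial_i+d)\,\partial_{i\mu}\Big], \tag{3.5}
$$

with $\partial_i=\partial/\partial p_i$. For $r=n$ these are the single-soft operators of Refs. [1,5]. They obey $[\mathcal D,K_\mu]=K_\mu$ and $[K_\mu,K_\nu]=0$.

Eqs. (3.4) are also sufficient for covariance. At any point, a conformal Killing vector is the sum of a Poincaré transformation, a dilatation and a special conformal transformation centered at that point.

To solve these equations, note from Eq. (2.2) that $\delta_\kappa\sigma=0$ and $\delta_\kappa\sigma_\mu=\kappa_\mu$ at the origin. The variations $\delta_\kappa$ commute, and each lowers the order by one. Hence

$$
\Pi_{\mu_1\dots\mu_l}=\big(e^{\delta_\kappa}\sigma_{\mu_1\dots\mu_l}\big)\Big|_{\kappa_\mu=-\sigma_\mu},\qquad l\ge2, \tag{3.6}
$$

is a polynomial of order $l$ annihilated by every $\delta_\kappa$. It reduces to $\sigma_{\mu_1\dots\mu_l}$ when $\sigma_\mu=0$. This is the inverse Higgs construction [14]. The first such tensor is

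$$
\Pi_{\mu\nu}=\sigma_{\mu\nu}-\sigma_\mu\sigma_\nu+\tfrac12\eta_{\mu\nu}\sigma_\rho\sigma^\rho,\qquad
\operatorname{tr}\Pi=\frac{\Box\xi}{f\,\Omega^d}. \tag{3.7}
$$

It is minus the Schouten tensor of the metric $g=\Omega^2\eta$.

Take $\sigma$, $\sigma_\mu$ and the $\Pi$'s as independent variables. Then $\delta_\kappa=\kappa_\mu\,\partial/\partial\sigma_\mu$, and $\delta_D$ acts as $\partial/\partial\sigma+\ell$ on terms of order $\ell$. The second of Eqs. (3.4) fixes the dependence on $\sigma_\mu$. The first, evaluated at $\sigma_\mu=0$, fixes the dependence on $\sigma$. We find

$$
F=e^{-i\sigma_\mu K^\mu}\sum_{\ell}\Omega^{\mathcal D-\ell}\,G_\ell(\Pi;p), \tag{3.8}
$$

where $G_\ell$ is a Lorentz-invariant polynomial of order $\ell$ in the $\Pi$'s. In particular, $G_0$ is the vacuum value of the symbol and $G_1=0$. Conversely, the commutation relations show that Eq. (3.8) solves Eqs. (3.4) for any choice of the $G_\ell$.

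### 3.3 Freedom in the off-shell continuation

For the core, $G_0$ is an off-shell continuation of $T_n$. We now show that any other Lorentz-invariant analytic continuation may be used in its place. Set $p_n=-\sum_{i<n}p_i$.

A Lorentz-covariant analytic function $X(p)$ that vanishes on shell can be written as

$$
X=\sum_{i=1}^n(p_i^2+M_i^2)\,X_i, \tag{3.9}
$$

with covariant analytic $X_i$. To see this, combine the invariant vector fields $p_j\cdot\partial_l$ into $n$ invariant vector fields, each of which changes only one of the $p_i^2$. This is possible at a generic point. Integrating the derivative of $X$ along these fields in turn, until the point is on shell, gives the $X_i$.

Let $X$ be the difference of two continuations. The vacuum symbol of $H_i$ is $p_i^2+M_i^2$ times a nonvanishing function, whose inverse we absorb in $X_i$. Use Eq. (3.8) to build a covariant kernel with $G_0=X_i$, and let its $i$th leg act on $H_i\psi_i$. The sum over $i$ is a covariant kernel with vacuum symbol $X$. It vanishes on the wave functions (3.2), so adding it to the core changes no amplitude.

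## 4 The soft background and the external lines

### 4.1 Self-interactions of the soft dilatons

Apply Eq. (3.8) to $\mathcal E$. There is no term of order zero, because the vacuum is a solution. There is no scalar of order three. At order four there are three scalars: $\Pi_{\mu\nu}\Pi^{\mu\nu}$, $(\operatorname{tr}\Pi)^2$ and the double trace of $\Pi_{\mu\nu\rho\lambda}$. The last can be traded for a covariant Laplacian of $\Omega^{-2}\operatorname{tr}\Pi$. Up to terms of order five or more, the dilaton equation is therefore

$$
\frac{\Box\xi}{f}=c_0\,\Omega^{d-2}\Pi_{\mu\nu}\Pi^{\mu\nu}
+a_1\Omega^{d-2}(\operatorname{tr}\Pi)^2+a_2\,\Omega^{d+2}\Box_g\big(\Omega^{-2}\operatorname{tr}\Pi\big), \tag{4.1}
$$

with constants $c_0,a_1,a_2$.

By induction on $s$, this gives $\xi_S=O(\tau^2)$ for $s\ge2$. Hence $\operatorname{tr}\Pi=O(\tau^4)$, and the terms with $a_1$ and $a_2$ are $O(\tau^6)$. In the remaining term we may set $\Omega^d=1+d\,u$. Writing $u_\mu=\partial_\mu u$ and $u_{\mu\nu}=\partial_\mu\partial_\nu u$, we then have

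$$
\Pi_{\mu\nu}=\Omega^{-d}u_{\mu\nu}-\tfrac12\Omega^{-2d}\big(D\,u_\mu u_\nu-\eta_{\mu\nu}u_\rho u^\rho\big). \tag{4.2}
$$

Using $\Box u=0$ and $\partial_\mu\Omega^z=z\,\Omega^{z-d}u_\mu$, we get

$$
\begin{aligned}
\Omega^{d-2}\Pi_{\mu\nu}\Pi^{\mu\nu}
&=\Omega^{-d-2}u_{\mu\nu}u^{\mu\nu}-D\,\Omega^{-D}u^{\mu\nu}u_\mu u_\nu+\tfrac{D(D-1)}4\,\Omega^{-D-d}(u_\rho u^\rho)^2\\
&=\tfrac12\Box\big(\Omega^{-d-2}u_\rho u^\rho\big)+2\,\Omega^{-D}u^{\mu\nu}u_\mu u_\nu-\tfrac{3D}4\,\Omega^{-D-d}(u_\rho u^\rho)^2 .
\end{aligned} \tag{4.3}
$$

The coefficients follow from $\big((1+d\,u)^{z/d}\big)_S=[z]_s$. For $s\ge2$ we find $\xi_S=f c_0B_S+O(\tau^3)$, where

$$
B_S=-\tfrac12[-d-2]_{s-2}\,Q_S^2-\frac{2\,[-D]_{s-3}}{Q_S^2}\sum{}'(q_a\cdot q_b)(q_a\cdot q_{b'})
+\frac{3D\,[-D-d]_{s-4}}{4\,Q_S^2}\sum{}'(q_a\cdot q_b)(q_{a'}\cdot q_{b'}) . \tag{4.4}
$$

The primed sums run over ordered triples and quadruples of distinct elements of $S$.

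For $s=3$, the residue of $\xi_S$ at $Q_S^2=0$ is $f^3$ times the four-dilaton amplitude. At low energy that amplitude is therefore

$$
A_4=\frac{2c_0}{f^2}\big[(q_1\cdot q_2)^2+(q_1\cdot q_3)^2+(q_2\cdot q_3)^2\big]. \tag{4.5}
$$

In $D=4$ this identifies $c_0=8\Delta a/f^2$, where $\Delta a$ is the change in the Euler anomaly [15].

Two consequences will be needed below. Define

$$
\begin{aligned}
E_S(z)&=[z]_s+c_0\sum_{A\subseteq S,\ |A|\ge2}B_A\,[z]_{s-|A|+1},\\
R_S^{\mu\nu}(z)&=[z-d]_{s-1}\sum_{a\in S}q_a^\mu q_a^\nu-\tfrac12[z-2d]_{s-2}\Big(D\sum_{a\ne b\in S}q_a^\mu q_b^\nu-\eta^{\mu\nu}Q_S^2\Big).
\end{aligned} \tag{4.6}
$$

The tensor $R_S$ is traceless. On the classical solution,

$$
(\Omega^z)_S=E_S(z)+O(\tau^3),\qquad (\Omega^z\Pi^{\mu\nu})_S=-R_S^{\mu\nu}(z)+O(\tau^4). \tag{4.7}
$$

The first relation follows from $\delta\Omega^z=z\,\Omega^{z-d}\delta\xi/f$, and it is exact for $s\le1$. The second follows from Eq. (4.2).

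### 4.2 The wave operator of a hard particle

We drop the index $i$. Multiplying a covariant two-leg kernel by $\Omega^{-2}$ gives a covariant operator $Z$ that preserves the dimension $d$. If its vacuum symbol equals one on shell, we may write $H=Z^{T}H'Z$, use $Z\psi$ as the wave function, and absorb $Z^{-1}$ in the core. We do this twice.

First, choose the vacuum symbol of $Z$ to be the square root of the vacuum symbol of $H$ divided by $p^2+M^2$. Then $H'$ and the covariant operator $-\Box+M^2\Omega^2$ have the same $G_0$. Their difference starts with

$$
G_2=h_1(p^2)\,\Pi^{\mu\nu}p_\mu p_\nu+h_2(p^2)\operatorname{tr}\Pi .
$$

Second, take $Z=1+Z_2$, with $Z_2$ starting at order two. This shifts $G_2$ by $-2(p^2+M^2)$ times the leading symbol of $Z_2$. We can thus replace $h_1$ and $h_2$ by their on-shell values, which we call $-2c$ and $c'$. Through order two, the operator now agrees with

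$$
H_*=-\Box+M^2\Omega^2+2c\,\Omega^{-d}\,\partial_\mu\,\Omega^{D-4}\Pi^{\mu\nu}\,\partial_\nu\,\Omega^{-d}+c'\operatorname{tr}\Pi , \tag{4.8}
$$

where the derivatives act on everything to their right. This operator is symmetric and covariant, since its third term couples the Schouten tensor of $g$ to two gradients of the dimensionless field $\Omega^{-d}\psi$.

The difference $H'-H_*$ could start at order three. Its $G_3$ would be linear in $\Pi_{\mu\nu\rho}$, and hence odd in $p$. But transposition acts on the lowest-order part of a symbol as $p\to-p$, and the difference is symmetric. Therefore $G_3=0$.

Moving the factors $\Omega^{-d}$ through the derivatives in Eq. (4.8) produces only terms of order four, because the terms with one derivative on $\psi$ cancel. Also $\operatorname{tr}\Pi=O(\tau^4)$. On the classical solution we are left with

$$
H'=-\Box+M^2\Omega^2+2c\,\partial_\mu\,\Omega^{-2}\Pi^{\mu\nu}\partial_\nu+O(\tau^4). \tag{4.9}
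$$

To this accuracy, the mass and the single constant $c$ describe the coupling of a hard particle to any number of soft dilatons.

### 4.3 Wave functions

We solve $H'\psi=0$ by iteration, using Eq. (4.7). The coefficient of $e^{i(k_i+Q_S)\cdot x}\prod_{a\in S}\epsilon_a$ in $\psi_i$ is

$$
\Psi_i(S)=\sum_{(A_1,\dots,A_r)}\ \prod_{l=1}^r
\frac{-M_i^2\,E_{A_l}(2)-2c_i\,P_l\cdot R_{A_l}(-2)\cdot P_{l-1}}{P_l^2+M_i^2}. \tag{4.10}
$$

The sum runs over ordered partitions of $S$ into nonempty blocks. Here $P_0=k_i$, $P_l=P_{l-1}+Q_{A_l}$ and $\Psi_i(\emptyset)=1$.

Each denominator is of order $\tau$. For a massless particle, each factor is $O(\tau)$ and has an error $O(\tau^3)$. For a massive particle, each factor is $O(\tau^{-1})$. Its error is $O(\tau^3)$ for a block with one element and $O(\tau^2)$ otherwise. In all cases, the factor for a block $A$ is $O(\tau^{-|A|})$ and has an error $O(\tau^{4-|A|})$.

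The constant $c_i$ is an observable. For $s=2$, the residue at $(k_i+Q_S)^2=-M_i^2$ is $f^2$ times the amplitude for a dilaton to scatter on particle $i$. In the forward limit $q_1=-q_2=q$ the two-block terms cancel, leaving

$$
f^2A_i^{\rm forward}=-(6-D)M_i^2+4c_i\,(k_i\cdot q)^2+O(q^3). \tag{4.11}
$$

Comparison with Eq. (4.5) gives $c_i=c_0$ when the hard particle is a dilaton.

## 5 Multi-soft dilaton theorem

### 5.1 General treatment

Let $\mathcal T(p_1,\dots,p_{n-1})$ be any Lorentz-invariant analytic continuation of $T_n$. By Section 3.3 we may take $G_0=\mathcal T$ for the core. Write $G_2=-\Pi^{\mu\nu}N_{\mu\nu}(p)$, with $N$ symmetric. Up to terms of order three, Eq. (3.8) reads

$$
F=\Big[1-i\sigma_\mu K^\mu-\tfrac12(\sigma_\mu K^\mu)^2\Big]\Omega^{\mathcal D}\,\mathcal T-\Pi^{\mu\nu}\,\Omega^{\mathcal D-2}N_{\mu\nu}.
$$

On the classical solution, $\sigma_\mu=\Omega^{-d}u_\mu+O(\tau^3)$. With Eq. (4.7), the coefficient of $\prod_{a\in S}\epsilon_a$ in $F$ is

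$$
\begin{aligned}
C_S={}&E_S(\mathcal D)\,\mathcal T+Q_S\cdot K\,[\mathcal D-d]_{s-1}\mathcal T\\
&+\sum_{a<b\in S}(q_a\cdot K)(q_b\cdot K)\,[\mathcal D-2d]_{s-2}\mathcal T+R_S^{\mu\nu}(\mathcal D-2)\,N_{\mu\nu}.
\end{aligned} \tag{5.1}
$$

The error is $O(\tau^3)$, and $C_\emptyset=\mathcal T$ is exact. Inserting Eqs. (4.10) and (5.1) in Eq. (3.3), and collecting the error estimates, we arrive at the **multi-soft dilaton theorem**. *Under the assumptions of Section 2, for every $m$,*

$$
\boxed{\ f^m\,T_{n+m}=\sum_{S_0\sqcup S_1\sqcup\dots\sqcup S_n}\ \prod_{i=1}^n\Psi_i(S_i)\ \ C_{S_0}\big(k_1+Q_{S_1},\dots,k_{n-1}+Q_{S_{n-1}}\big)+\mathcal R_m\ } \tag{5.2}
$$

*The sum runs over all distributions of the soft dilatons into $n+1$ possibly empty sets. The remainder $\mathcal R_m$ is $O(\tau^3)$ if all hard particles are massless, and $O(\tau^{4-m})$ otherwise.*

The tensor $N$ is fixed by the case $m=1$:

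$$
q^\mu q^\nu N_{\mu\nu}=f\,T_{n+1}-(\mathcal D+q\cdot K)\mathcal T+\sum_{i=1}^n\Big(\frac{M_i^2}{k_i\cdot q}+c_i\,k_i\cdot q\Big)\mathcal T\big|_{k_i+q}+O(q^3). \tag{5.3}
$$

The subscript indicates which argument is shifted. There is no shift for $i=n$.

Since $q$ is an arbitrary null vector, Eq. (5.3) determines the traceless part of $N$ on shell. Nothing more is needed. The trace drops out of Eq. (5.1). For massless particles, $\mathcal D$ acts within the mass shell. If some are massive, note that $\mathcal D$ acts on $N$ only when $|S_0|\ge2$, and such terms are already $O(\tau^{4-m})$.

Thus Eq. (5.2) involves only $T_n$, $T_{n+1}$, the masses, $f$, and the constants measured in Eqs. (4.5) and (4.11).

### 5.2 Linear order: simultaneous and consecutive limits

Define the regular part of the amplitude by omitting emission from the external hard lines, as in the example of Section 7.1 of Ref. [1]. It is given by a covariant kernel, so Eq. (5.1) applies, for any masses. Through linear order it equals $f^{-m}\Sigma_m\mathcal T$, where $\mathcal T$ is the vacuum symbol of that kernel and

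$$
\Sigma_m=[\mathcal D]_m+Q\cdot K\,[\mathcal D-d]_{m-1}. \tag{5.4}
$$

For $m=2$ this is the theorem of Refs. [1,6].

To compare with consecutive limits, add a much softer dilaton of momentum $q$ and treat the first $m$ as hard. Its single-soft operator is

$$
\mathcal D-md-\sum_aq_a\cdot\partial_{q_a}+q\cdot K+\sum_aq\cdot K_{q_a},\qquad K^\mu_{q_a}q_a^\nu=-d\,\eta^{\mu\nu}.
$$

It does not lower the total degree in the soft momenta. Acting on $\Sigma_m$, it gives through linear order

$$
(\mathcal D-md)[\mathcal D]_m+(\mathcal D-md-1)\,Q\cdot K\,[\mathcal D-d]_{m-1}+q\cdot K\,(\mathcal D-md)[\mathcal D-d]_{m-1}.
$$

Because $(\mathcal D-1)K_\mu=K_\mu\mathcal D$, this is $\Sigma_{m+1}$. By induction, the conjecture of Ref. [1] holds for the regular part, for every $m$.

Consider next the full amplitude with massless hard particles. For $k^2=0$, Eq. (4.6) gives

$$
k\cdot R_S(-2)\cdot k=[-d-2]_{s-1}(k\cdot Q_S)^2+2\,[-D]_{s-2}\sum_{a<b\in S}(k\cdot q_a)(k\cdot q_b).
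$$

At linear order, at most one block is emitted from the external lines. The terms without poles are summed by the Vandermonde identity $\sum_j\binom lj[x]_j[y]_{l-j}=[x+y]_l$. The result is

$$
\begin{aligned}
f^mT_{n+m}=\Big\{&\Sigma_m-\sum_ic_i\,k_i\cdot Q\,[\mathcal D-d-2]_{m-1}\\
&-2\sum_ic_i\sum_{S:\,s\ge2}[-D]_{s-2}\,\frac{\sum_{a<b\in S}(k_i\cdot q_a)(k_i\cdot q_b)}{k_i\cdot Q_S}\,[\mathcal D]_{m-s}\Big\}\mathcal T+O(\tau^2).
\end{aligned} \tag{5.5}
$$

In the second term a numerator has cancelled the propagator of the external line. By momentum conservation, this term drops out when all the $c_i$ are equal.

If $T_n\neq0$, $m\ge2$ and $c_i\ne0$, the last term has a pole at $k_i\cdot Q=0$. No product of the single-soft operators can produce this pole. Hence, for $T_n\ne0$ and any $m\ge2$, *the full massless amplitude obeys the conjecture at linear order if and only if all the $c_i$ vanish.* With a hard dilaton in $D=4$, it fails whenever $\Delta a\ne0$. For two soft particles in the pure dilaton theory, the difference between the two limits was found in Ref. [7].

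### 5.3 Second order: the double-soft theorem

Take $m=2$ and massless hard particles, and put

$$
\alpha_i=k_i\cdot q_1,\qquad\beta_i=k_i\cdot q_2,\qquad t=q_1\cdot q_2 .
$$

Then $B_{\{1,2\}}=-t$ and

$$
k_i\cdot R_{\{1,2\}}(-2)\cdot(k_i+Q)=2\alpha_i\beta_i-(d+2)(\alpha_i+\beta_i)^2-D\,t\,(\alpha_i+\beta_i).
$$

Eq. (5.2) becomes

$$
\begin{aligned}
f^2T_{n+2}={}&\Big[\mathcal D(\mathcal D-d)+Q\cdot K(\mathcal D-d)+(q_1\cdot K)(q_2\cdot K)-c_0\,t\,\mathcal D\Big]\mathcal T\\
&+\Big[(q_1^\mu q_1^\nu+q_2^\mu q_2^\nu)(\mathcal D-d-2)-D\,q_1^\mu q_2^\nu+t\,\eta^{\mu\nu}\Big]N_{\mu\nu}\\
&+\sum_ic_i\Big[(d+2)(\alpha_i+\beta_i)+d\,t-\frac{2\alpha_i\beta_i}{\alpha_i+\beta_i+t}\Big]\mathcal T\big|_{k_i+Q}\\
&-\sum_ic_i\Big[\alpha_i\,(\mathcal D\mathcal T+q_2\cdot K\mathcal T)\big|_{k_i+q_1}+\beta_i\,(\mathcal D\mathcal T+q_1\cdot K\mathcal T)\big|_{k_i+q_2}\Big]\\
&+\sum_{i,j}c_ic_j\,\alpha_i\beta_j\,\mathcal T+O(\tau^3).
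\end{aligned} \tag{5.6}
$$

The obstruction met in Section 5.3 of Ref. [1] corresponds to the term $q_1^\mu q_2^\nu N_{\mu\nu}$, which Eq. (5.3) expresses through $T_{n+1}$. The coupling $c_0$ already appears with two soft dilatons, even when no hard particle is a dilaton.

## 6 Higher orders in the soft expansion

At higher orders, further constants enter $\mathcal E$ and the $H_i$, but these do not depend on the hard process. We now fix $\mathcal E$ and the $H_i$, and ask how much must be known about the core. Suppose that two covariant cores give the same $T_{n+j}$ for $j=0,\dots,J$. Consider their difference, for which these amplitudes vanish.

Call the number of factors $\Pi$ in a term of $G_\ell$ its *degree* $j$, so that $\ell\ge2j$. Such a term absorbs at least $j$ soft dilatons, and leaves at most $m-j$ for the external lines. Its contribution to $T_{n+m}$ is therefore $O(\tau^{\ell+j-m})$. It is $O(\tau^\ell)$ if all hard particles are massless.

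Fix a large integer $L$. We claim that all terms with $j\le J$ and $\ell+j\le L$ can be removed without changing any amplitude. Among them, take the smallest $j$ and then the smallest $\ell$, and let $G$ be the corresponding part of $G_\ell$.

The coefficient of $\tau^\ell$ in $T_{n+j}$ comes from $G$ alone. Terms of higher degree do not contribute. Other terms of the same degree have higher order. Terms of lower degree $j'$ have $\ell'+j'>L$, so they contribute $O(\tau^{L+1-j})$, and $L+1-j>\ell$.

This coefficient is the symmetric $j$-linear form associated with $G$, evaluated on shell with $\Pi_{\mu_1\dots\mu_l}=i^l\,q_{a\mu_1}\cdots q_{a\mu_l}$ in its $a$th argument. It vanishes for all null $q_a$. Rescaling each $q_a$ separates the ranks $l$, and powers of null vectors span the traceless symmetric tensors. Hence $G$ vanishes whenever the hard momenta are on shell and the $\Pi$'s are traceless. By Eq. (3.9),

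$$
G=\sum_i(p_i^2+M_i^2)\,X_i(\Pi;p)+\sum_lY^{\mu_1\dots\mu_l}(\Pi;p)\,\Pi^\nu{}_{\nu\mu_1\dots\mu_l}. \tag{6.1}
$$

The first sum is the leading part of a covariant kernel containing $H_i\psi_i$, built as in Section 3.3. For the second sum, use Eq. (3.8) to extend $\sum_lY^{\mu_1\dots\mu_l}(ip_0)_{\mu_1}\cdots(ip_0)_{\mu_l}$ to a covariant kernel with an extra leg of momentum $p_0$. Then insert $\Omega^{-2}\mathcal E/f$ on that leg, with $\mathcal E=\Box\xi+\dots$.

Both kernels vanish on solutions. Subtracting them removes $G$. The only other terms affected have degree at least $j$ and order at least $\ell$, with one of the inequalities strict. The procedure therefore ends after finitely many steps, which proves the claim.

For large $L$, the leading terms that remain have $j\ge J+1$ and $\ell\ge2j$. We conclude that *the amplitudes $T_n,\dots,T_{n+J}$, together with $\mathcal E$ and the $H_i$, determine every $T_{n+m}$ up to*

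$$
O(\tau^{2J+2})\quad\text{for massless hard particles},\qquad O(\tau^{3J+3-m})\quad\text{otherwise}. \tag{6.2}
$$

Both bounds are attained at $m=J+1$. The local covariant vertex with $G=(\Pi^{\mu\nu}p_{1\mu}p_{1\nu})^{J+1}$ does not contribute for $m\le J$. For $m=J+1$ it contributes a nonzero multiple of $\prod_a(k_1\cdot q_a)^2$. The case $J=0$ shows that $N$ cannot be eliminated from Eq. (5.2), in agreement with the example of Ref. [6]. The counting of two powers of momentum per soft dilaton is the one that underlies the soft recursion and uniqueness results of Ref. [16].

## 7 Examples of dilaton amplitudes

In both examples there are four hard dilatons. We write

$$
x_{ij}=k_i\cdot k_j,\qquad \mathcal F=x_{12}^2+x_{13}^2+x_{23}^2,\qquad W^{\mu\nu}=\sum_{i=1}^4k_i^\mu k_i^\nu .
$$

### 7.1 The four-derivative interaction in $D$ dimensions

On shell, the four-derivative dilaton interaction is proportional to $\Omega^{-D}(\partial\xi)^4$. Its amplitudes through eight points are listed in Ref. [17]. We work to first order in its coefficient and normalize $\mathcal T=\mathcal F$. The terms with $c_0$ or $c_i$ in Eq. (5.2) are then of higher order.

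The vertex gives $[-D]_m$ times the sum of $x_{12}x_{34}+x_{13}x_{24}+x_{14}x_{23}$ over all choices of four external momenta. Apply Newton's identity for the fourth elementary symmetric polynomial to the momenta, which are null and sum to zero. This gives

$$
f^mT_{4+m}=\tfrac12\,[-D]_m\sum_{\text{all pairs}}(p\cdot p')^2 .
$$

Eliminating $k_4$ and using $k_4^2=0$, we find

$$
f^mT_{4+m}=[-D]_m\Big[\mathcal F+\sum_{i<j\le3}x_{ij}\,(k_i+k_j)\cdot Q+\sum_{a\le b}q_a\cdot W\cdot q_b\Big]+O(\tau^3). \tag{7.1}
$$

To evaluate Eq. (5.1), we may drop $k_i^2$ for $i\le3$, since $K_\mu$ maps multiples of $k_i^2$ to multiples of $k_i^2$. Then

$$
\mathcal D\mathcal F=-D\mathcal F,\qquad K^\mu\mathcal F=-D\sum_{i<j\le3}x_{ij}(k_i+k_j)^\mu,\qquad K^\mu K^\nu\mathcal F=D\,d\,W^{\mu\nu}+O(\tau).
$$

The case $m=1$ gives $N=-DW$, and so $(\mathcal D-2)N=-DN$.

Eq. (5.1) now reproduces the first two terms of Eq. (7.1), and the terms with $a=b$, because $-D\,[-D-d]_{m-1}=[-D]_m$. For $a<b$ it predicts the coefficient

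$$
(D\,d+D^2)\,[-D-2d]_{m-2}=[-D]_m ,
$$

where the two contributions come from $K^\mu K^\nu\mathcal T$ and from $N$. This agrees with Eq. (7.1) for all $m$ and $D$.

### 7.2 The Coulomb branch of $\mathcal N=4$ super Yang–Mills theory

The terms with $c_0$ and $c_i$ are tested by the probe-brane action used in Section 7.2 of Ref. [1]. Its conformal symmetry takes the form (2.1) after a field redefinition that preserves the amplitudes [18]. In units with $v=f=1$, the interactions needed through six points are

$$
\mathcal L_{\rm int}=\frac{\lambda^2}{8}\frac{(\partial\xi)^4}{(1+\xi)^4}-\frac{\lambda^4}{16}(\partial\xi)^6 . \tag{7.2}
$$

Here $D=4$, $\mathcal T=\lambda^2\mathcal F$ and $c_i=c_0=\lambda^2/2$. The five-point amplitude has no term of order $\lambda^4$, so Eq. (5.3) gives

$$
N^{\mu\nu}=-4\lambda^2W^{\mu\nu}+\lambda^4U^{\mu\nu},\qquad U^{\mu\nu}=\sum_{i\ne j\le3}x_{ij}\,k_i^\mu k_j^\nu . \tag{7.3}
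$$

The $\lambda^2$ part of $T_6$ was checked in Section 7.1. For the $\lambda^4$ part, set $U_{ab}=q_a\cdot U\cdot q_b$ and $\Delta_i=\alpha_i+\beta_i+t$. We use $\mathcal DU=-4U$, $\operatorname{tr}U=2\mathcal F$ and $\sum_i\alpha_i=\sum_i\beta_i=-t$. The first four lines of Eq. (5.6) then contribute, in order,

$$
\begin{aligned}
&2t\mathcal F,\\
&-7(U_{11}+U_{22})-4U_{12}+2t\mathcal F,\\
&3(U_{11}+U_{22})+6U_{12}-t\mathcal F-\sum_i\frac{\alpha_i\beta_i}{\Delta_i}\,\mathcal F\big|_{k_i+Q},\\
&4(U_{11}+U_{22})-4t\mathcal F .
\end{aligned}
$$

The fifth line is $O(\tau^4)$. The theorem therefore predicts

$$
T_6\big|_{\lambda^4}=2U_{12}-t\mathcal F-\sum_{i=1}^4\frac{\alpha_i\beta_i}{\Delta_i}\,\mathcal F\big|_{k_i+Q}+O(\tau^3). \tag{7.4}
$$

The Appendix obtains the same expression from the Feynman diagrams.

## 8 Conclusions

We have determined the simultaneous soft limit of any number of dilatons at tree level, including all poles. The result holds through second order for massless hard scalars, and through the four leading orders when some are massive. The required information does not grow with the number of soft particles. It consists of $T_n$, one tensor read off from $T_{n+1}$, and low-energy constants of four-point amplitudes.

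At linear order, simultaneous and consecutive limits agree for the regular part of the amplitude. For the full massless amplitude, their difference is governed by the constants $c_i$. At higher orders, once the process-independent couplings are given, each further input amplitude $T_{n+J}$ fixes two more orders of all massless multi-soft limits, and this count is sharp.

We have not treated hard particles with spin, mixing between degenerate species, or loops of massless fields. Eq. (3.8) applies to any covariant kernel analytic in the soft momenta, so an extension to loops would have to isolate the nonanalytic terms first.

## A Double-soft limit of the six-point amplitude of Section 7.2

At order $\lambda^4$, Eq. (7.2) gives a contact diagram and ten exchange diagrams. For three momenta, let $e_1$ and $e_2$ be the first two elementary symmetric polynomials in their three scalar products. Then

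$$
T_6\big|_{\lambda^4}=3\sum_{15\text{ pairings}}(p_1\cdot p_2)(p_3\cdot p_4)(p_5\cdot p_6)+\sum_{10\text{ channels}}\frac{2\,e_2\,e_2'}{e_1}, \tag{A.1}
$$

where the prime refers to the complementary triple. Define $V=\sum_{i\ne j\le4}x_{ij}\alpha_i\beta_j$. Let $\mathcal F_i$ be the sum of the three $x_{jl}^2$ with $j,l\ne i$. Through order $\tau^2$, the contributions are as follows.

The contact diagram gives $3t\mathcal F+3V$.

The six channels that separate $q_1$ from $q_2$ give

$$
-2\sum_{i<j}x_{ij}(\alpha_i+\alpha_j)(\beta_i+\beta_j)=-2V,
$$

where we used $\sum_jx_{ij}=O(\tau)$.

Each of the four channels $(q_1,q_2,k_i)$ gives

$$
\frac{\big[\alpha_i\beta_i+t(\alpha_i+\beta_i)\big]\big(\Delta_i^2-\mathcal F_i\big)}{\Delta_i}=-\frac{\alpha_i\beta_i}{\Delta_i}\mathcal F_i-t\mathcal F+O(\tau^3).
$$

Adding these, we obtain

$$
T_6\big|_{\lambda^4}=V-t\mathcal F-\sum_{i=1}^4\frac{\alpha_i\beta_i}{\Delta_i}\mathcal F_i+O(\tau^3). \tag{A.2}
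$$

To compare with Eq. (7.4), put $(z_1,z_2,z_3)=(x_{23},x_{13},x_{12})$. We have $\mathcal F_4=\mathcal F$, and momentum conservation gives

$$
\mathcal F\big|_{k_i+Q}=\mathcal F_i+2z_i\Delta_i\quad(i\le3),\qquad
V=2U_{12}-2\sum_{i\le3}z_i\,\alpha_i\beta_i+O(\tau^3). \tag{A.3}
$$

Substituting these relations in Eq. (A.2) gives Eq. (7.4).
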